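\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ab}{{(\alpha,\beta)}}

\begin{document}

\title[The Haagerup--Schlichtkrull inequality]
{A short proof of the Haagerup--Schlichtkrull inequality,
with the sharp constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haagerup and Schlichtkrull proved that the normalized Jacobi functions satisfy
$(1-x^2)^{1/4}|g_n^\ab(x)|\le C(2n+\alpha+\beta+1)^{-1/4}$ for all real
$\alpha,\beta\ge0$, with $C<12$. We give a short proof by one-variable
calculus, which yields the optimal constant $C=1$. The maximum of the left
side does not decrease when $(n,\alpha,\beta)$ is replaced by
$(n-1,\alpha+1,\beta+1)$, while the right side is unchanged. This reduces
the inequality to degree zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $P_n^\ab$ be the Jacobi polynomial in the standard normalization
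\cite{Sz}. For real $\alpha,\beta\ge0$ and $-1\le x\le1$ put
\[
g_n^\ab(x)=k_n^\ab\Bigl(\frac{1-x}2\Bigr)^{\alpha/2}
\Bigl(\frac{1+x}2\Bigr)^{\beta/2}P_n^\ab(x),
\]
where
\[
k_n^\ab=\left(\frac{\Gamma(n+1)\,\Gamma(n+\alpha+\beta+1)}
{\Gamma(n+\alpha+1)\,\Gamma(n+\beta+1)}\right)^{1/2}.
\]

\begin{theorem}\label{main}
For all integers $n\ge0$, all real $\alpha,\beta\ge0$ and all $x\in[-1,1]$,
\begin{equation}\label{HS}
(1-x^2)^{1/4}\,|g_n^\ab(x)|\le(2n+\alpha+\beta+1)^{-1/4}.
\end{equation}
Equality holds if and only if $n=\alpha=\beta=x=0$.
\end{theorem}

\subsection*{Previous results}
Haagerup and Schlichtkrull \cite[Theorem~1.1]{HS} proved \eqref{HS} with a
factor $C<12$ on the right, and with $C<8$ for integer $\alpha,\beta$.
They write $P_n^\ab$ as a Cauchy integral over a circle chosen by the saddle
point method. Their proof then needs a uniform quadratic bound for the
logarithm of the modulus of the integrand (four lemmas), an estimate for an
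exponential integral, and two gamma function inequalities. Degree zero is
treated separately, and non-integer parameters require a further analysis
along the branch cuts.

Estimates of better order in $n$ are known. Let
\[
E=\tfrac12(2n+\alpha+\beta+1)\max_x\sqrt{1-x^2}\,g_n^\ab(x)^2,
\qquad S=\alpha+\beta+1 .
\]
Krasikov \cite{Kr} proved $E<3\alpha^{1/3}(1+\alpha/n)^{1/6}$ in the
restricted range $n\ge6$, $\alpha\ge\beta\ge(1+\sqrt2)/4$.
Recently Bai and Li \cite{BL} proved
\[
E\le(1.2\cdot10^5)^2\max\{1,\,S^{1/3},\,S^{1/2}(n+1)^{-1/6}\}
\]
for all $n\ge0$ and $\alpha,\beta\ge-\frac12$, which settles the conjecture of
Erd\'elyi, Magnus and Nevai \cite{EMN}. This implies \eqref{HS} up to a
constant, but their proof uses both Krasikov's theorem and the theorem of
Haagerup and Schlichtkrull. I know of no earlier proof for the full range that
is simpler than the one in \cite{HS}.

\subsection*{What is new}
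Put
\[
M_n^\ab=\max_{-1\le x\le1}\,(1-x^2)^{1/4}|g_n^\ab(x)|.
\]
We prove that
\begin{equation}\label{shift}
M_n^\ab\le M_{n-1}^{(\alpha+1,\beta+1)}\qquad(n\ge1).
\end{equation}
The shift preserves $2n+\alpha+\beta+1$, so only the constant polynomial
$P_0=1$ ever has to be estimated. To my knowledge the inequality
\eqref{shift}, the resulting proof, and the sharp constant $C=1$ are new.
We do not recover the finer dependence on $n$ in \cite{Kr,BL}.

The whole proof is Section~\ref{proof}. It uses no contour integrals,
no asymptotics and no division into parameter ranges. About Jacobi
polynomials it uses only $P_0=1$ and the two classical differentiation
formulas \eqref{diff}. Section~\ref{second}, which is not needed for
Theorem~\ref{main}, gives a second application of the method.

The strategy has classical antecedents. Szeg\H{o} \cite{Sz50} compared the
extrema of consecutive Legendre polynomials, and Sz\'asz \cite{Sza} and
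Indritz \cite{In} bounded the Hermite functions by the maximum of the one of
degree zero. The function $G$ below is a denominator-free variant of the
Sonin-type functions used in such arguments. The first order system in
Step~2 is the usual factorization of the Jacobi equation \cite{IH}.
The bound in Step~3 is also in \cite[Lemma~4.3]{HS}; we give a shorter,
independent proof.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection*{Step 1. A comparison lemma}

\begin{lemma}\label{compare}
Let $u,v,c,\lambda$ be smooth real functions on an open interval $I$, with
$\lambda>0$, $c'<0$ and
\begin{equation}\label{system}
u'=\lambda(cu-v),\qquad v'=\lambda(u-cv).
\end{equation}
If $|u|$ and $|v|$ attain positive maxima in $I$, then $\max|u|\le\max|v|$.
\end{lemma}

\begin{proof}
Suppose not. Multiplying $u$ and $v$ by the same constant, we may assume that
$\max|v|<\max|u|=1$. Let
\begin{equation}\label{G}
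G=u^2+v^2+c^2-2cuv-1=(c-uv)^2-(1-u^2)(1-v^2).
\end{equation}
By \eqref{system}, $(uv)'=\lambda(u^2-v^2)$ and $(u^2+v^2)'=2c\,(uv)'$. Hence
\begin{equation}\label{Gprime}
G'=2c'\,(c-uv).
\end{equation}
Together, \eqref{G} and \eqref{Gprime} show that
\emph{$G\le0$ at every critical point of $G$.}

Let $|u|$ be maximal at $s$. At this point $u^2=1$ and $u'=0$, so $v=cu$ and
$uv=c$. Therefore, at $s$,
\[
G=G'=0,\qquad G''=2c'\bigl(c'-\lambda(1-v^2)\bigr)>0 .
\]
Thus $G(s)=0$, and $G>0$ in a punctured neighbourhood of $s$.

Let $|v|$ be maximal at $t$. At this point $v'=0$, so $u=cv$, and
\[
0\ge vv''=\lambda v\,(u'-c'v)=\lambda v^2\bigl(\lambda(c^2-1)-c'\bigr).
\]
Since $c'<0$, this forces $c^2<1$, and so $G=-(1-c^2)(1-v^2)<0$ at $t$.

It follows that $s\ne t$ and that $G$ has a positive local maximum strictly
between $s$ and $t$. This is a critical point at which $G>0$, a contradiction.
\end{proof}

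\subsection*{Step 2. Lowering the degree}
We prove \eqref{shift}. Let $n\ge1$ and write
\[
P=P_n^\ab,\quad Q=P_{n-1}^{(\alpha+1,\beta+1)},\quad
m=n+\alpha+\beta+1,\quad
w=\Bigl(\frac{1-x}2\Bigr)^{\alpha}\Bigl(\frac{1+x}2\Bigr)^{\beta}.
\]
We use the classical formulas
\begin{equation}\label{diff}
\frac{dP}{dx}=\frac m2\,Q,\qquad
\frac{d}{dx}\bigl((1-x^2)\,w\,Q\bigr)=-2n\,w\,P ;
\end{equation}
see \cite[18.9.15--16]{DLMF}. (The first is \cite[(4.21.7)]{Sz}, and the second
is immediate from Rodrigues' formula \cite[(4.3.1)]{Sz}.)

Put $x=\cos\theta$ with $0<\theta<\pi$, and consider the functions of $\theta$
\begin{gather*}
u=(1-x^2)^{1/4}g_n^\ab(x),\qquad
v=(1-x^2)^{1/4}g_{n-1}^{(\alpha+1,\beta+1)}(x),\\
\varphi=(w\sin\theta)^{1/2}
=\sqrt2\,\bigl(\sin\tfrac\theta2\bigr)^{\alpha+1/2}
\bigl(\cos\tfrac\theta2\bigr)^{\beta+1/2}.
\end{gather*}
With $k=k_n^\ab$ we have $k_{n-1}^{(\alpha+1,\beta+1)}=k\sqrt{m/n}$. Hence
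\[
\frac u\varphi=kP,\qquad
\frac v\varphi=\frac k2\sqrt{\frac mn}\;Q\sin\theta,\qquad
\varphi v=\frac k2\sqrt{\frac mn}\,(1-x^2)\,w\,Q .
\]
Let $\lambda=\sqrt{mn}$. Since $d/d\theta=-\sin\theta\,d/dx$, the formulas
\eqref{diff} become
\[
(u/\varphi)'=-\lambda\,v/\varphi,\qquad(\varphi v)'=\lambda\,\varphi u .
\]
This is exactly the system \eqref{system}, with
\[
c=\frac{\varphi'}{\lambda\varphi}
=\frac{(\alpha+\frac12)\cot\frac\theta2-(\beta+\frac12)\tan\frac\theta2}
{2\lambda},
\]
and clearly $c'<0$. The functions $u$ and $v$ are not identically zero and
tend to $0$ at both ends of $(0,\pi)$, so $|u|$ and $|v|$ attain positive
maxima. Lemma~\ref{compare} gives \eqref{shift}.

\subsection*{Step 3. Degree zero}
We show that
\begin{equation}\label{zero}
M_0^\ab\le(\alpha+\beta+1)^{-1/4},
\quad\text{with equality only for }\alpha=\beta=0 .
\end{equation}
Put $a=\alpha+\frac12$, $b=\beta+\frac12$, $N=a+b$ and $y=(1-x)/2$. Then
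\[
\sqrt{1-x^2}\,g_0^\ab(x)^2
=\frac{2\,\Gamma(N)}{\Gamma(a+\frac12)\Gamma(b+\frac12)}\,y^a(1-y)^b,
\]
which is maximal at $y=a/N$. Thus
\[
F(a,b):=\sqrt N\,\bigl(M_0^\ab\bigr)^2
=\frac{2\sqrt N\,\Gamma(N)}{\Gamma(a+\frac12)\Gamma(b+\frac12)}
\cdot\frac{a^ab^b}{N^N},
\qquad F(\tfrac12,\tfrac12)=1 .
\]
The function $\psi=\Gamma'/\Gamma$ is strictly concave on $(0,\infty)$, because
$\psi'(t)=\sum_{j\ge0}(t+j)^{-2}$. From $\Gamma(t+1)=t\,\Gamma(t)$ we get
$\int_t^{t+1}\psi=\log t$ and $\psi(t+1)=\psi(t)+1/t$. The trapezoid and
midpoint rules for this integral therefore give
\[
\psi(t)+\frac1{2t}<\log t<\psi\bigl(t+\tfrac12\bigr)\qquad(t>0).
\]
Consequently
\[
\frac{\partial}{\partial a}\log F
=\Bigl(\psi(N)+\frac1{2N}-\log N\Bigr)
+\Bigl(\log a-\psi\bigl(a+\tfrac12\bigr)\Bigr)<0 .
\]
By symmetry $F$ is also strictly decreasing in $b$. Since $a,b\ge\frac12$,
this proves \eqref{zero}.

\subsection*{Conclusion}
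Applying \eqref{shift} $n$ times and then \eqref{zero}, we obtain
\[
M_n^\ab\le M_0^{(\alpha+n,\beta+n)}\le(2n+\alpha+\beta+1)^{-1/4}.
\]
The last inequality is strict unless $n=\alpha=\beta=0$. In that case
\eqref{HS} reads $(1-x^2)^{1/4}\le1$, with equality exactly at $x=0$.
This proves Theorem~\ref{main}.\qed

\section{A second application}\label{second}

Koornwinder, Kostenko and Teschl \cite[Conjecture~6.1]{KKT} conjectured that
\begin{equation}\label{KKT}
|g_n^\ab(x)|\le T_n:=
\left(\frac{(n+1)(n+\alpha+\beta+1)}{(n+\alpha+1)(n+\beta+1)}\right)^{1/4}
\end{equation}
for all real $\alpha,\beta\ge0$; the integer case is in \cite{HS}.
Li \cite{Li} recently proved the conjecture by combining the contour estimate
of \cite{HS} with an analysis near the endpoints. Lemma~\ref{compare} gives a
stronger statement directly. Write $\|\cdot\|$ for the maximum norm on $[-1,1]$.

\begin{theorem}
For $\alpha,\beta\ge0$ and $n\ge1$ we have $\|g_n^\ab\|\le\|g_{n-1}^\ab\|$.
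Moreover $\|g_0^\ab\|\le T_0\le T_n$. In particular \eqref{KKT} holds for all
$n\ge0$.
\end{theorem}

\begin{proof}
By continuity in the parameters at each $x\in(-1,1)$, and since
$g_n^{(0,\beta)}(1)=|g_n^{(\alpha,0)}(-1)|=1$, it suffices to treat
$\alpha,\beta>0$. Indeed $T_0\le1$, so that case shows that all the norms equal
$1=T_n$ when $\alpha\beta=0$.

We drop the superscripts and put $L=2n+\alpha+\beta$. By
\cite[(4.5.7)]{Sz},
\begin{align*}
L(1-x^2)P_n'&=n(\alpha-\beta-Lx)P_n+2(n+\alpha)(n+\beta)P_{n-1},\\
L(1-x^2)P_{n-1}'&=(n+\alpha+\beta)\bigl((\alpha-\beta+Lx)P_{n-1}-2nP_n\bigr).
\end{align*}
Now $g_n=k_n\sqrt w\,P_n$, and
\[
(1-x^2)\frac{w'}{w}=\beta-\alpha-(\alpha+\beta)x,\qquad
\frac{k_n^2}{k_{n-1}^2}=\frac{n(n+\alpha+\beta)}{(n+\alpha)(n+\beta)}.
\]
With $\mu=2\sqrt{n(n+\alpha)(n+\beta)(n+\alpha+\beta)}$ and
$c=-(L^2x+\alpha^2-\beta^2)/(2\mu)$, the two relations therefore become
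\[
L(1-x^2)g_n'=\mu\,(c\,g_n+g_{n-1}),\qquad
L(1-x^2)g_{n-1}'=-\mu\,(g_n+c\,g_{n-1}).
\]
This is \eqref{system} on $(-1,1)$ with $u=g_n$, $v=-g_{n-1}$ and
$\lambda=\mu/(L(1-x^2))$. Both functions vanish at $\pm1$ and $c'<0$, so
Lemma~\ref{compare} gives $\|g_n\|\le\|g_{n-1}\|$.

Next let $h(t)=\log\Gamma(t+1)-t\log t-\frac12\log(t+1)$, with $h(0)=0$.
Since $\|w\|=\alpha^\alpha\beta^\beta/(\alpha+\beta)^{\alpha+\beta}$,
\[
\log\bigl(\|g_0\|^2/T_0^2\bigr)=h(\alpha+\beta)-h(\alpha)-h(\beta).
\]
As $\psi'$ is convex,
$\psi'(t+1)\le\int_{t+1/2}^{t+3/2}\psi'=1/(t+\frac12)$. Hence
\[
h''(t)=\psi'(t+1)-\frac1t+\frac1{2(t+1)^2}
\le-\frac1{t(2t+1)}+\frac1{2(t+1)^2}<0 .
\]
So $h$ is concave with $h(0)=0$, hence subadditive, and $\|g_0\|\le T_0$.
Finally, $T_n^4=1-\alpha\beta/((n+\alpha+1)(n+\beta+1))$ increases with $n$.
\end{proof}

\end{document}
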